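\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[width=6.3in,height=8.7in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nd}{\mathfrak{n}^{\vee}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mbar}{\overline{\mathfrak{m}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\kk}{\Bbbk}
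\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\title{Todd class of a clean intersection via the Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Yu's formula for Grivaux's quantized cycle class from self-intersections of complex submanifolds to clean intersections of excess $r$, on possibly singular spaces on which $r!$ is invertible. The class is computed by a matrix Riccati equation. If $r+1$ is invertible, it is an explicit determinant and depends only on second-order neighborhoods. In characteristic $p=r+1$ it is determined by the neighborhoods of order $p$, and for odd $p$ we show that no smaller order suffices.
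\end{abstract}

\maketitle

\section{Introduction}

Kashiwara proposed that the Todd class of a complex manifold measures the discrepancy between Grothendieck duality and the Hochschild--Kostant--Rosenberg (HKR) isomorphism of the diagonal. This was proved by Grivaux \cite{GrivauxEuler} (see also \cite{Markarian}). In \cite{GrivauxHKR}, Grivaux attached a similar class $q_\sigma(X)\in\bigoplus_k H^k(X,\wedge^kN^\vee)$ to any submanifold $X\subset Y$ with normal bundle $N$ and a retraction $\sigma$ of its first-order neighborhood $X^{(1)}$, and asked for a formula. Yu \cite{Yu} found one when $\sigma^*N$ extends to the second-order neighborhood $X^{(2)}$:
\begin{equation}\label{eq:Yu}
 q_\sigma(X)=\det\left(\frac{R_2^\bot}{1-\exp(-R_2^\bot)}\right),
\end{equation}
where $R_2^\bot\in H^1(X,N^\vee\otimes\End N)$ is an invariant of $X^{(2)}$. Calaque and Grivaux \cite{CG} call such cycles \emph{tame}, and gave a Lie-theoretic proof of \eqref{eq:Yu}.

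In this paper we extend Yu's theorem in two directions. First, we replace the self-intersection of $X$ by its clean intersection with a second space $Z\to Y$. Second, we allow singular spaces and positive or mixed characteristic, inverting only the integers needed to define the class. Tameness is not assumed. The resulting formula contains \eqref{eq:Yu}, the determinant in the residue formula of Feng and Ma \cite{FengMa}, and the local factor in the Lefschetz formula of Toledo and Tong \cite{TT}.

Here is the setting. Let $i:X\hookrightarrow Y$ be a regular embedding and $\cN$ an extension of $N$ to $X^{(1)}$. Let $f:Z\to Y$ be such that $W=f^{-1}(X)$ is regularly embedded in $Z$, and let $F\subset N^\vee|_W$ be the excess conormal bundle, of rank $r$. If $r!$ is invertible, a projection $\pi$ onto $F$ gives an HKR isomorphism $Lf^*i_*\OO_X\simeq\bigoplus_k\wedge^kF[k]$. Such isomorphisms are due to Arinkin and C\u{a}ld\u{a}raru \cite{AC} for $Z=X$, and to Grivaux \cite{GrivauxFormality} and Arinkin, C\u{a}ld\u{a}raru and Hablicsek \cite{ACH} for smooth intersections. Under the HKR isomorphism the trace map of $i$ becomes integration against a class
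\[
 q\in\bigoplus_{k=0}^r H^k(W,\wedge^kF),
\]
which is $q_\sigma(X)$ when $Z=X$ and $\cN=\sigma^*N$.

Our main result, Theorem \ref{thm:main}, computes $q$ from three second-order invariants: a torsion $\bT$, a curvature $\bR$ and a shape operator $A$. Let $\Pi$ be the projector of $N|_W$ onto $F^\vee$, and let $\Eu$ be multiplication by $k$ in degree $k$. Then
\[
 q=\exp\Big(-\sum_{k=1}^r\frac1k\tr(P_k+\bT_k)\Big),\qquad\text{where}\qquad \Eu P=P-P^2-P\bT+\bR ,
\]
and $\Pi$ and $A$ are the initial conditions for $P$. If $r+1$ is invertible and $\cN=\sigma^*N$, this gives
\begin{equation}\label{eq:closed}
 q=\det\left[\begin{pmatrix}1&0\end{pmatrix}\exp\begin{pmatrix}\bT&1\\ \bR&0\end{pmatrix}\begin{pmatrix}1-\Pi\\ \Pi+A\end{pmatrix}\right]^{-1}.
\end{equation}

The integer $r+1$ can fail to be invertible only if it is a prime $p$. The class $q$ still exists then, but the degree $r$ terms of \eqref{eq:Yu} and \eqref{eq:closed} have $p$ in their denominators, and the Riccati equation leaves one block of $P_r$ undetermined. We prove that this block is computed on the neighborhoods of order $p$ (Theorem \ref{thm:order}). For self-intersections we find exactly how $q$ varies with $X^{(p)}$ (Theorem \ref{thm:variation}). For every odd $p$ we then construct a tame smooth projective cycle of codimension $p-1$ which is linear to order $p-1$ and has $q_\sigma(X)\neq1$ (Theorem \ref{thm:example}). So at this prime no formula in terms of second-order invariants can exist. At the primes $p\le r$ the class itself is not integral (Remark \ref{rem:range}).

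The proof treats $\cN$ as a connection on $N[-1]$, following the analogy with homogeneous spaces in \cite{CCT,CG}. The idea of deriving a differential equation for the Todd class from the invariance of the trace is Markarian's \cite{Markarian}; it is also used in \cite{CG}, and has a counterpart for Lie superalgebras in \cite{DP}. Our use of the Riccati equation imitates the Riemannian computation of volumes of tubes \cite{Gray}. In Yu's setting the equation reduces to the quadratic recursion for Bernoulli numbers that he obtained from homological perturbation.

In \S\ref{sec:prelim} we set up the calculus of connections and prove a Ricci identity and a Stokes formula. In \S\ref{sec:HKR} we construct the HKR isomorphism and define $q$. The main theorem is proved in \S\ref{sec:Todd}, and \S\ref{sec:prime} treats the prime $r+1$. The last section, \S\ref{sec:meaning}, interprets the three invariants and compares our formula with the earlier ones.

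\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
A \emph{space} is a locally noetherian scheme or a complex analytic space, and $D(Y)$ is the derived category of $\OO_Y$-modules. We fix a regular closed embedding $i:X\hookrightarrow Y$ of codimension $d$ with ideal $I$. We put $E=I/I^2$ and $N=E^\vee$, so that $I^k/I^{k+1}=S^kE$. The subspace defined by $I^{n+1}$ is $X^{(n)}$. The Koszul algebra of a sequence $y$ is $\Kos(y)$.

Let $\omega=\det N[-d]$. By duality for closed embeddings \cite[III.6--7]{RD}, we have $i_*\omega\simeq R\mathcal{H}om(\OO_X,\OO_Y)$, and the resulting trace $\int:i_*\omega\to\OO_Y$ induces a bijection
\begin{equation}\label{eq:duality}
 \Hom_{D(X)}(M,\omega)\simeq\Hom_{D(Y)}(i_*M,\OO_Y)
\end{equation}
for every bounded complex $M$.

A \emph{graded bundle} is a bounded complex of vector bundles with zero differential. Shifts are tensor factors placed on the left. For graded bundles, a morphism $V\to V'$ in $D(X)$ is the same as a hypercohomology class in $H^0(X,V'\otimes V^\vee)$. We set
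\[
 \n=N[-1],\qquad \nd=E[1].
\]
We write tensors with dummy arguments $u,v,\dots$ of type $\n$. These letters only label tensor factors. Permuting them means applying the symmetry of the graded tensor product, so Koszul signs are never displayed. For instance, $T(u,v)=-T(v,u)$ says that the underlying tensor on $N$ is symmetric. On $\nd\otimes\n=\End\n=\End N$, contraction is the supertrace $\str=-\tr$.

\subsection{Connections}\label{subsec:conn}
\begin{definition}
A \emph{connection} on a graded bundle $V$ over $X$ is an extension of $V$ to a graded bundle $\cV$ over $X^{(1)}$. A map of graded bundles is \emph{parallel} if it extends to the given extensions.
\end{definition}

Connections pass to duals, tensor products and exterior powers. Permutations and contractions of tensor factors are parallel.

Let $Q=\OO_{X^{(1)}}\oplus\nd$ be the cone of the inclusion $E\to\OO_{X^{(1)}}$. The chain maps
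\[
 V\xleftarrow{\ \sim\ }Q\otimes_{\OO_{X^{(1)}}}\cV\longrightarrow\nd\otimes V
\]
define a morphism $\nabla:i_*V\to i_*(\nd\otimes V)$ in $D(Y)$. It is the class of the extension $0\to E\otimes V\to\cV\to V\to0$. We also have the natural products $i_*V\otimes^Li_*V'\to i_*(V\otimes V')$, which are associative and commutative.

\begin{lemma}\label{lem:Leibniz}
The morphisms $\nabla$ commute with parallel maps and satisfy $\nabla_u(\phi\psi)=(\nabla_u\phi)\psi+\phi\nabla_u\psi$, as morphisms $i_*V\otimes^Li_*V'\to i_*(\nd\otimes V\otimes V')$.
\end{lemma}

\begin{proof}
The first claim is clear. The complex $Q$ is a commutative dg-algebra in which $\nd$ has square zero. The map $Q\to\OO_X$ is a homomorphism and $Q\to\nd$ is a derivation. Hence the identity holds at the chain level for the product $(Q\otimes\cV)\otimes(Q\otimes\cV')\to Q\otimes\cV\otimes\cV'$. Now compose with the map from the derived to the ordinary tensor product.
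\end{proof}

If $\sigma:X^{(1)}\to X$ is a retraction, every $V$ has the connection $\sigma^*V$. The complex $Q\otimes_{\OO_X}V$ is then defined and functorial for all complexes $V$. So in this case $\nabla$ commutes with every morphism of $D(X)$, and in particular it kills $H^0(X,V)$.

From now on we fix a connection $\cN$ on $N$, with dual $\cE$. It induces connections on $\n$, $\nd$ and $\omega$. We can therefore form the iterates $\nabla^k:i_*V\to i_*((\nd)^{\otimes k}\otimes V)$, each new factor being placed on the left.

\subsection{Torsion and curvature}\label{subsec:TR}
Cover $X$ by open sets $U_\alpha$ on which $\cE$ is free and the identity of $E$ lifts to an $\OO_Y$-linear map $s_\alpha:\cE\to I/I^3$. The differences $s_\beta-s_\alpha$ form a cocycle with values in $\Hom(E,S^2E)$, whose class $\tau$ does not depend on the choices. Since $E\otimes E\to S^2E$ has a section on $U_\alpha$, we can write $s_\beta=s_\alpha\circ\gamma_{\alpha\beta}$, where $\gamma_{\alpha\beta}$ is an automorphism of $\cE$ which is the identity on $X$. Write the contragredient automorphism of $\cN$ as $1+\Gamma_{\alpha\beta}$. We regard $\Gamma$ as a \v{C}ech $1$-cochain with values in $\nd\otimes\End\n$, and denote it by $\Gamma(u,v)$. The \emph{torsion} is
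\[
 T=\big[\Gamma(u,v)-\Gamma(v,u)\big]\in H^0(X,\nd\otimes\nd\otimes\n).
\]
Up to sign, it is the image of $\tau$ under the polarization $S^2E\to E\otimes E$, $ab\mapsto a\otimes b+b\otimes a$.

The direct image of $\tau_{\ge-1}Li^*\cN$ is the complex $I\otimes_{\OO_Y}\cN\to\cN$, and there is an exact sequence
\begin{equation}\label{eq:curv}
 0\to S^2E\otimes N\to (I/I^3)\otimes\cN\to\cN\to N\to0 .
\end{equation}
Thus the Yoneda class of \eqref{eq:curv} is the direct image of a class $\gamma\in\Ext^2_X(N,S^2E\otimes N)$, namely the one defined by $\tau_{\ge-1}Li^*\cN\in D(X)$. The \emph{curvature}
\[
 R\in H^0(X,\nd\otimes\nd\otimes\End\n)
\]
is the polarization of $\gamma$, with the sign fixed in the proof below. Both $T$ and $R$ depend only on $X^{(2)}$ and $\cN$.

Define the \emph{divergence} $\dv:i_*(\n\otimes\omega)\to i_*\omega$ by
\[
 \dv=(\str\otimes1)\circ\nabla+i_*(\theta\otimes1),\qquad \theta(u)=\str T(u,-).
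\]

\begin{proposition}\label{prop:RS}
The following identities hold in $D(Y)$, with no condition on the characteristic.
\begin{enumerate}
\item (Ricci identity) On $i_*\n$ we have $\nabla^2_{u,v}-\nabla^2_{v,u}=R(u,v)-\nabla_{T(u,v)}$.
\item (Stokes formula) $\int\circ\dv=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use the following observation. Let $V$ have a connection $\cV$ and let $\ell:\nd\otimes V\to V'$ be a map of graded bundles. Let $0\to V'[-1]\to\cM\to V\to0$ be an extension of graded $\OO_Y$-modules, with class $m:i_*V\to i_*V'$. Suppose that on each $U_\alpha$ there is a map $\rho_\alpha:\cV\to\cM$ inducing $\ell[-1]$ on $E\otimes V$ and the identity on $V$. Then the pushout of $\cV$ along $\ell[-1]$ is locally isomorphic to $\cM$. The Baer difference of the two is a locally split extension of $\OO_X$-modules, and
\begin{equation}\label{eq:Baer}
 \ell\circ\nabla-m=i_*[\rho_\beta-\rho_\alpha].
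\end{equation}
This equation fixes our sign convention for the class of a \v{C}ech $1$-cocycle.

(1) Take $V=\nd\otimes\n$, and let $\ell$ be the identity minus the symmetry on the two factors $\nd$. On the underlying bundles, $\ell$ is the multiplication $E\otimes E\to S^2E$ followed by polarization. Let $\cM$ be the pushout of $(I/I^3)\otimes\cN$ along the polarization, and let $\rho_\alpha$ be induced by $s_\alpha\otimes1$. The map $(\gamma_{\alpha\beta}-1)\otimes1$ sends $\psi\in V$ to $-\psi(\Gamma_{\alpha\beta}(u,v))$. So \eqref{eq:Baer} reads
\begin{equation}\label{eq:dform}
 (\nabla_u\psi)(v)-(\nabla_v\psi)(u)=(m\psi)(u,v)-\psi(T(u,v)).
\end{equation}
Precompose with $\nabla:i_*\n\to i_*V$. Up to sign, $m\circ\nabla$ is the polarized Yoneda class of \eqref{eq:curv}. We choose the sign of $R$ so that $m\circ\nabla=i_*R$, and (1) follows.

(2) Applying $\mathcal{E}xt^d(-,\OO_Y)$ to $0\to E\to\OO_{X^{(1)}}\to\OO_X\to0$ gives an extension
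\[
 0\to\det N\to\cM\to N\otimes\det N\to0 .
\]
After a shift, its class is a morphism $m:i_*(\n\otimes\omega)\to i_*\omega$. The trace extends to $\cM[-d]=R\mathcal{H}om(\OO_{X^{(1)}},\OO_Y)$, so $\int\circ\,m=0$. We show that $m=\dv$.

The module $\cM$ is the annihilator of $I^2$ in the algebraic local cohomology $\mathcal H^d_I(\OO_Y)$. Let $s:\cE\to I/I^3$ lift the identity of $E$. Locally, lift $\cE$ to a free $\OO_Y$-module $\widetilde\cE$ and $s$ to $\tilde s:\widetilde\cE\to I$. Let $y_1,\dots,y_d$ be the images of a basis and let $n_1,\dots,n_d$ be the dual basis. Put
\[
 \rho_s:\cN\otimes\det\cN\to\cM,\qquad n_a\otimes n_1\wedge\dots\wedge n_d\longmapsto\Big[\frac{1}{y_a\cdot y_1\cdots y_d}\Big].
\]
This map is independent of the basis. Indeed, the degree $-d-1$ part of the top local cohomology of $\Sym\widetilde\cE$ at its augmentation ideal is canonically $\widetilde\cE^\vee\otimes\det\widetilde\cE^\vee$, and $\rho_s$ is induced by the algebra map $\Sym\widetilde\cE\to\OO_Y$ given by $\tilde s$. It is also independent of $\tilde s$, because two lifts differ by an automorphism congruent to $1$ modulo $I^2$. So $\rho_s$ is natural in the pair $(\cE,s)$. It induces the identity on $N\otimes\det N$. It induces the contraction on $E\otimes N\otimes\det N$, since $y_b\,[1/(y_ay_1\cdots y_d)]=\delta_{ab}[1/(y_1\cdots y_d)]$.

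We can therefore apply \eqref{eq:Baer} with $\rho_\alpha=\rho_{s_\alpha}$ and $\ell=\str\otimes1$, after changing the sign of $m$ if necessary. By naturality, $\rho_\beta$ is $\rho_\alpha$ precomposed with the action of $1+\Gamma_{\alpha\beta}$ on $\cN\otimes\det\cN$. The endomorphism $\Gamma(u,-)$ acts on $\omega$ by its trace, which is $-\str\Gamma(u,-)$. Hence $\rho_\beta-\rho_\alpha$ is the cocycle
\[
 v\longmapsto\str\Gamma_{\alpha\beta}(-,v)-\str\Gamma_{\alpha\beta}(v,-),
\]
whose class is $-\theta$. Thus $m=\ell\circ\nabla+i_*(\theta\otimes1)=\dv$.
\end{proof}

\begin{remark}\label{rem:change}
Formula \eqref{eq:dform} also holds for $V=\nd$, where $m$ does not involve $\cN$. So if the connection on $\n$ is changed to $\nabla_u+a(u,-)$, with $a\in H^1(X,E\otimes\End N)$, the torsion changes by $a(u,v)-a(v,u)$.
\end{remark}

\section{HKR isomorphism on a clean intersection}\label{sec:HKR}

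Let $f:Z\to Y$ be a morphism and let $W=X\times_YZ$, with maps $j:W\hookrightarrow Z$ and $g:W\to X$. We assume that the intersection is \emph{clean of excess $r\ge1$}, meaning that $j$ is a regular embedding of codimension $d-r$. If $C$ denotes its conormal bundle, there is an exact sequence
\[
 0\to F\to g^*E\to C\to0
\]
with $F$ of rank $r$. We fix a retraction $\pi:g^*E\to F$, and \emph{we assume that $r!$ is invertible on $W$}. Then $g^*N=F^\vee\oplus C^\vee$, and $\Pi$ denotes the projector onto the first summand. For the self-intersection $Z=X$ we have $r=d$ and $\Pi=1$.

Let $\Lambda=\bigoplus_{k=0}^r\Lambda_k$, with $\Lambda_k=\wedge^kF[k]$. It is a commutative algebra in $D(W)$. Let $\Eu$ be its derivation equal to $k$ on $\Lambda_k$, and let $\pi_k:(g^*\nd)^{\otimes k}\to\Lambda_k$ be $\pi^{\otimes k}$ followed by the product.

For a graded bundle $V$ with connection, put $\Phi(V)=Lf^*i_*V$. These objects inherit the products, the morphisms $\nabla$, and the identities of \S\ref{sec:prelim}. The natural map $\ev:\Phi(V)\to f^*i_*V=j_*g^*V$ is multiplicative. We define
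\[
 h=\sum_{k=0}^r h_k:\Phi(V)\to j_*(\Lambda\otimes g^*V),\qquad h_k=\frac1{k!}\,(\pi_k\otimes1)\circ\ev\circ\nabla^k .
\]
The next statement is a form of the HKR theorems of \cite{AC,GrivauxFormality,ACH}. We include a proof in the generality we need.

\begin{proposition}\label{prop:HKR}
The morphisms $h$ are isomorphisms. They commute with products and parallel maps.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Leibniz}, $h$ commutes with parallel maps, and $\nabla^k(\phi\psi)$ is the sum of all shuffles of the $\nabla^a\phi\cdot\nabla^{k-a}\psi$. Since $\Lambda$ is commutative, $\pi_k$ takes the same value on the $\binom ka$ shuffles of a given type. Hence $h$ is multiplicative.

Invertibility is a local question, so we may take $V=\OO_X$ with the trivial connection. Let $y$ be a regular sequence generating $I$. After a change of basis over $\OO_Z$, the sequence $f^*y$ becomes $(z_1,\dots,z_{d-r},0,\dots,0)$ with $z$ regular. Thus
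\begin{equation}\label{eq:Kos}
 f^*\Kos(y)\simeq\Kos(z)\otimes\bigoplus_k\wedge^k(\OO_Z^r)[k],
\end{equation}
and the cohomology of $\Phi(\OO_X)$ is the exterior algebra on $\mathcal H^{-1}$. The dg-algebra map $\Kos(y)\to Q$ sending the generators to the classes of the $y_a$ shows that $\ev\circ\nabla$ maps $\mathcal H^{-1}$ isomorphically onto $F\subset g^*E$. So $h$ is an isomorphism in degrees $0$ and $-1$, and therefore in all degrees.
\end{proof}

By \eqref{eq:duality} for $j$, the morphism $Lf^*(\int)\circ h^{-1}:j_*(\Lambda\otimes g^*\omega)\to\OO_Z$ corresponds to a morphism
\[
 \lambda:\Lambda\otimes g^*\omega\to\det C^\vee[r-d]
\]
in $D(W)$. Locally, $\int$ is the projection of a Koszul complex onto its top exterior power. So \eqref{eq:Kos} shows that the restriction $\lambda_r$ of $\lambda$ to $\Lambda_r\otimes g^*\omega$ is an isomorphism. As the pairings $\Lambda_k\otimes\Lambda_{r-k}\to\Lambda_r$ are perfect, we can make the following definition.

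\begin{definition}
The \emph{generalized Todd class} of $(X,\cN,Z,\pi)$ is the unique element
\[
 q=1+q_1+\dots+q_r\in H^0(W,\Lambda)=\bigoplus_kH^k(W,\wedge^kF)
\]
such that $\lambda(\phi)=\lambda_r\big((q\phi)_r\big)$ as morphisms in $D(W)$.
\end{definition}

Since $h$ is multiplicative, $q$ describes the whole duality pairing $\Phi(V)\otimes^L\Phi(V^\vee\otimes\omega)\to\OO_Z$, for every $V$ with connection. Under $h$ it corresponds to $\phi\otimes\psi\mapsto\lambda_r((q\langle\phi,\psi\rangle)_r)$.

\begin{remark}\label{rem:Grivaux}
Let $Z=X$ and $\cN=\sigma^*N$. Our definition writes the composite $i_*\omega\to\OO_Y\to i_*\OO_X$ as a sum over $k$ of $\nabla^k/k!$ followed by pairing with $q_{d-k}$. Grivaux \cite[Definition 5.1]{GrivauxHKR} decomposes the same morphism using the dual Atiyah--Kashiwara complex. The terms of that complex are the extensions of $\wedge^{k+1}N$ by $\wedge^kN$ obtained from $\sigma^*\wedge^{k+1}N$ by contraction. So his $k$-th summand is contraction with $q_\sigma(X)_{d-k}$ followed by the contracted $\nabla^k/k!$. The order does not matter, because $\nabla$ commutes with morphisms of $D(X)$. Hence $q=q_\sigma(X)$, up to the sign conventions for contractions in each degree.
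\end{remark}

Let $x\in H^0(W,\Lambda_1\otimes g^*\n)$ be the tautological element, so that contraction with $x$ is $\pi_1$. The \emph{Euler field} is
\[
 \xi=h^{-1}(x)\in H^0(Z,\Phi(\n)).
\]
We write $\nabla_\xi:\Phi(V)\to\Phi(V)$ for $\nabla$ followed by multiplication by $\xi$ and contraction.

\begin{lemma}\label{lem:Euler}
We have $h\circ\nabla_\xi=\Eu\circ\,h$. In particular $\nabla_\xi\xi=\xi$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:HKR}, $h\circ\nabla_\xi$ is the contraction of $h\circ\nabla$ with $x$. This equals
\[
 \sum_{k=0}^{r-1}\frac1{k!}(\pi_{k+1}\otimes1)\circ\ev\circ\nabla^{k+1}=\sum_{k=0}^{r-1}(k+1)h_{k+1}.
\]
The second claim follows from $\Eu x=x$.
\end{proof}

\section{Generalized Todd class}\label{sec:Todd}

We work in the graded ring
\[
 \fA=H^0(W,\Lambda\otimes\End g^*N)=\bigoplus_{k=0}^r\fA_k,\qquad \fA_k=H^k(W,\wedge^kF\otimes\End g^*N).
\]
It has the derivation $\Eu$ and a trace $\tr:\fA\to H^0(W,\Lambda)$ which vanishes on commutators. If $J\in\fA$ and $J_0=1$, we put $\det J=\exp\tr\log J$. This only requires dividing by $r!$.

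Restricting the covariant derivatives of $T$ and $R$ to $W$, we define $\bT,\bR\in\fA$ by
\[
 \bT v=\sum_{k=0}^{r-1}\frac1{k!}(\nabla^k_{x,\dots,x}T)(x,v),\qquad
 \bR v=\sum_{k=0}^{r-2}\frac1{k!}(\nabla^k_{x,\dots,x}R)(x,v)\,x .
\]
They begin in degrees $1$ and $2$. By Proposition \ref{prop:HKR}, they are the images under $h$ of $T(\xi,-)$ and $R(\xi,-)\xi$.

A connection on $V$ pulls back to a connection on $g^*V$ relative to $W\subset Z$, with operator $\nabla^W$. The complex $Q$ is functorial in the embedding, so
\begin{equation}\label{eq:restrict}
 \nabla^W_w\circ\ev=(\ev\circ\nabla)_w\qquad\text{for } w \text{ of type } C^\vee[-1]\subset g^*\n .
\end{equation}
The \emph{shape operator} $A\in\fA_1$ is defined by
\[
 A\,\Pi=0,\qquad Aw=(1-\Pi)(\nabla^W_w\Pi)\,x\quad\text{for } w \text{ of type } C^\vee[-1].
\]
Finally, we set $P=h(\nabla\xi)\in\fA$.

\begin{theorem}\label{thm:main}
Let $X\hookrightarrow Y$ be a regular embedding with an extension $\cN$ of $N$ to $X^{(1)}$. Let $Z\to Y$ meet $X$ cleanly along $W$, with excess $r$ and a retraction $\pi$ onto the excess conormal bundle. Assume that $r!$ is invertible on $W$.
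\begin{enumerate}
\item The element $P$ satisfies
\begin{equation}\label{eq:Riccati}
 \Eu P=P-P^2-P\bT+\bR,\qquad P_0=\Pi,\qquad (1-\Pi)P_1(1-\Pi)=A .
\end{equation}
These conditions determine $P$ apart from the block $\Pi P_r\Pi$, and they determine $(r+1)\,\Pi P_r\Pi$.
\item The generalized Todd class is
\begin{equation}\label{eq:q}
 q=\exp\Big(-\sum_{k=1}^r\frac1k\tr(P_k+\bT_k)\Big).
\end{equation}
\item Suppose that $r+1$ is invertible on $W$, which is automatic unless it is prime. Then $q=(\det J)^{-1}$, where $(J,K)$ is the unique solution in $\fA^2$ of the linear system
\begin{equation}\label{eq:Jacobi}
 \Eu J+J\Pi=\bT J+K,\qquad \Eu K+K\Pi-K=\bR J
\end{equation}
with $J_0=1$, $K_0=\Pi$ and $K_1=A$.
\end{enumerate}
\end{theorem}

When the connection comes from a retraction, the system has constant coefficients.

\begin{corollary}\label{cor:closed}
If $\cN=\sigma^*N$ and $(r+1)!$ is invertible, then $\bT=T(x,-)$, $\bR=R(x,-)x$, and $q$ is given by \eqref{eq:closed}. If moreover $R=0$, then
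\begin{equation}\label{eq:tame}
 q=\det\Big(e^{\bT}(1-\Pi)+\frac{e^{\bT}-1}{\bT}\,(\Pi+A)\Big)^{-1}.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Write $B=\nabla\xi$, so that $Bv=\nabla_v\xi$ and $P=h(B)$. Applying $\nabla_v$ to $\nabla_\xi\xi=\xi$ gives
\[
 \nabla^2_{v,\xi}\xi+B^2v=Bv .
\]
By the Ricci identity,
\[
 (\nabla_\xi B)v=\nabla^2_{\xi,v}\xi=Bv-B^2v+R(\xi,v)\xi-B\,T(\xi,v).
\]
Applying $h$ and Lemma \ref{lem:Euler}, we get the differential equation in \eqref{eq:Riccati}.

Next we find the initial values. We have $P_0=\ev(\nabla\xi)$. The equality $h_1(\xi)=x$ says that $P_0$ restricts to the inclusion on $F^\vee$. Since $\ev\xi=0$, \eqref{eq:restrict} shows that $P_0$ vanishes on $C^\vee$. Hence $P_0=\Pi$. For $w$ of type $C^\vee[-1]$, the Ricci identity, $\ev\xi=0$ and \eqref{eq:restrict} give
\[
 P_1w=\ev(\nabla^2\xi)_{x,w}=\ev(\nabla^2\xi)_{w,x}-\Pi\,T(x,w)=(\nabla^W_w\Pi)\,x-\Pi\,T(x,w).
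\]
Multiplying by $1-\Pi$ gives the last condition in \eqref{eq:Riccati}.

In degree $k\ge1$ the differential equation reads
\[
 (k-1)P_k+\Pi P_k+P_k\Pi=\bR_k-\sum_{a=1}^{k-1}P_aP_{k-a}-\sum_{a=0}^{k-1}P_a\bT_{k-a}.
\]
The left side multiplies the block $\Pi P_k\Pi$ by $k+1$, the two off-diagonal blocks by $k$, and the remaining block by $k-1$. For $k\le r$ these integers are invertible, with two exceptions. One is $k-1=0$, where the block equals $A$. The other is $k+1=r+1$.

(2) By Lemma \ref{lem:Leibniz}, we have the identity of endomorphisms of $\Phi(\omega)$
\[
 \dv(\xi\phi)=\nabla_\xi\phi+\str\big(B+T(\xi,-)\big)\phi .
\]
The Stokes formula says that $Lf^*(\int)$ kills this endomorphism. We transport it by $h$ and use Lemma \ref{lem:Euler}, $\str=-\tr$ and duality for $j$. The result is the identity in $D(W)$
\[
 \Big(q\cdot\big(\Eu\phi-\tr(P+\bT)\,\phi\big)\Big)_r=0 .
\]
As $\Eu$ is a derivation, $(q\Eu\phi)_r=((rq-\Eu q)\phi)_r$. The pairing on $\Lambda$ is perfect, so
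\begin{equation}\label{eq:Liouville}
 \Eu q=\big(r-\tr(P+\bT)\big)\,q .
\end{equation}
Now $\tr P_0=r$ and $1,\dots,r$ are invertible. Hence \eqref{eq:Liouville} has a unique solution with $q_0=1$, namely \eqref{eq:q}.

(3) In degree $k$, the left sides of \eqref{eq:Jacobi} are $J_k(k+\Pi)$ and $K_k(k-1+\Pi)$. The initial values satisfy the first equation in degree $0$ and the second in degrees $0$ and $1$. In all other degrees these factors are invertible, so the solution exists and is unique. Put $\widetilde P=KJ^{-1}$. Then
\begin{align*}
 \Eu\widetilde P&=(\bR J+K-K\Pi)J^{-1}-KJ^{-1}(\bT J+K-J\Pi)J^{-1}\\
 &=\bR+\widetilde P-\widetilde P\bT-\widetilde P^2 .
\end{align*}
Also $\widetilde P_0=\Pi$ and $\widetilde P_1=A-\Pi J_1$. By (1), $\widetilde P=P$. Therefore
\[
 \Eu\tr\log J=\tr\big((\Eu J)J^{-1}\big)=\tr(\bT+P)-r,
\]
and $(\det J)^{-1}$ solves \eqref{eq:Liouville}.
\end{proof}

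\begin{proof}[Proof of Corollary \ref{cor:closed}]
By \S\ref{subsec:conn}, $\nabla T=0$ and $\nabla R=0$. So $\bT$ and $\bR$ are homogeneous of degrees $1$ and $2$. Write \eqref{eq:Jacobi} as $\mathcal DU=MU$, where $U=\binom JK$ and $M=\left(\begin{smallmatrix}\bT&1\\ \bR&0\end{smallmatrix}\right)$. Homogeneity gives $\mathcal DM=M(\mathcal D+1)$ and $M^{r+2}=0$. The vector $U_0=\binom{1-\Pi}{\Pi+A}$ satisfies $\mathcal DU_0=0$. Hence $U=\sum_{n\le r+1}M^nU_0/n!$ solves the system, and it has the required initial values. This is \eqref{eq:closed}. Setting $\bR=0$ gives \eqref{eq:tame}.
\end{proof}

\section{The prime $p=r+1$}\label{sec:prime}

If $r+1$ is invertible, Theorem \ref{thm:main} shows that $q$ depends only on second-order neighborhoods. In this section we study the block $\Pi P_r\Pi$ without that assumption.

\subsection{Finite determinacy}
Fix $n\ge1$. An \emph{$n$-truncated module} is an $\OO_Y$-module $M$ with a decreasing filtration such that $\Fil^0M=M$, $\Fil^{n+1}M=0$ and $I\Fil^w\subset\Fil^{w+1}$. We call $w$ the weight. We say that $M$ is \emph{free} if its stalks are direct sums of $I$-adically filtered modules $\OO_Y/I^{n+1-w}$ with generator in weight $w$, for various $0\le w\le n$. Every bounded above complex of $n$-truncated modules has a filtered resolution $L$ by free ones: take the local sections of all $\Fil^w$ as generators, and iterate.

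Put $\Psi_n(M)=f^*L$, with the induced filtration. In weights $\le n$, the stalks of $\gr L$ agree with free modules over $\Sym E$. Therefore
\begin{equation}\label{eq:gr}
 \gr^w\Psi_n(M)=\big(\Sym C\otimes^L_{\Sym E}\gr M\big)_w\qquad(w\le n).
\end{equation}
It follows that $\Psi_n$ is a well-defined exact functor between filtered derived categories. It depends only on the map $W^{(n)}\to X^{(n)}$. There are natural maps $Lf^*M\to\Psi_n(M)\to f^*M$.

\begin{lemma}\label{lem:trunc}
Let $n\ge r$ and let $V$ be a graded bundle with connection, placed in weight $0$. Then $\Phi(V)\to\Psi_n(V)$ is an isomorphism. For $k\le n$, the morphism $\ev\circ\nabla^k\circ h^{-1}$ depends only on $W^{(n)}\to X^{(n)}$, the connections and $\pi$.
\end{lemma}

\begin{proof}
Locally we may take $V=\OO_X$ and $L=\Kos(y)/\Fil^{n+1}$, where the Koszul generators have weight $1$. We must show that $\Fil^{n+1}f^*\Kos(y)$ is acyclic. By \eqref{eq:Kos} it is a sum of shifts of the complexes $\Fil^{n+1-k}\Kos(z)$ with $k\le r$. These are acyclic, because $\Fil^1\Kos(z)$ and all $\gr^w\Kos(z)$ with $w\ge1$ are.

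Place $(\nd)^{\otimes k}\otimes V$ in weight $k$. For $k\le n$, the complexes and chain maps which define $\nabla^k$ are then $n$-truncated and filtered, and the quasi-isomorphisms among them are filtered quasi-isomorphisms. So $\ev\circ\nabla^k$ can be computed with $\Psi_n$ in place of $Lf^*$. The same holds for $h$, which only involves $k\le r$.
\end{proof}

\begin{theorem}\label{thm:order}
In the situation of Theorem \ref{thm:main}, $P$ and $q$ depend only on the map of neighborhoods $W^{(r+1)}\to X^{(r+1)}$ and on $\cN$ and $\pi$.
\end{theorem}

\begin{proof}
We have $P_k=\frac1{k!}(\pi_k\otimes1)\ev\nabla^{k+1}h^{-1}(x)$. Apply Lemma \ref{lem:trunc} with $n=r+1$, and then \eqref{eq:q}.
\end{proof}

\begin{remark}
Over a field $\kk$, and for $\cN=\sigma^*N$, this computation is explicit. One can take for $L$ the bar resolution of $V$ over $\kk$, with terms $\OO_Y\otimes_\kk\OO_Y^{\otimes m}\otimes_\kk V$, modulo $\Fil^{r+2}$. Let $\delta:\OO_Y\to E$ be the derivation $a\mapsto a-\sigma^*(a|_X)$. Then $\nabla$ lifts to the chain map which applies $\delta$ to the last bar entry. So $\ev\circ\nabla^m$ is the map $b[a_1|\cdots|a_m]v\mapsto b\,\delta a_1\otimes\dots\otimes\delta a_m\otimes v$.
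\end{remark}

\subsection{Variation of the top component}
In the rest of this section $Z=X$ and $r=d\ge2$, and we put $n=d+1$. Let $X\hookrightarrow Y'$ be a second regular embedding, with ideal $I'$. Suppose that the neighborhoods $X^{(d)}$ in $Y$ and $Y'$ are identified, and use the same $\cN$ for both. The $\OO_{X^{(d)}}$-modules
\[
 \m=I/I^{n+1},\qquad \m'=I'/I'^{\,n+1}
\]
are extensions of $\mbar=I/I^n$ by $S^nE$. They are locally isomorphic as extensions, since each is presented over $\OO_{X^{(d)}}$ by $d$ generators and the same Koszul relations. So their difference is a class
\[
 \nu\in H^1(X,\mathcal{H}om(\mbar,S^nE))=\Ext^1_X(E,S^{d+1}E).
\]
Let $\kappa\in\Ext^{d-1}_X(S^{d+1}E,\det E\otimes E)$ be the class of the exact Koszul sequence
\begin{equation}\label{eq:kappa}
 0\to\wedge^dE\otimes E\to\wedge^{d-1}E\otimes S^2E\to\dots\to E\otimes S^dE\to S^{d+1}E\to0 .
\end{equation}

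\begin{theorem}\label{thm:variation}
Assume that $d!$ is invertible. The generalized Todd classes of $X$ in $Y$ and in $Y'$ satisfy
\[
 q'-q=\pm\frac1d\tr(\kappa\circ\nu)\in H^d(X,\det E),
\]
with a sign depending only on $d$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $\bT$ and the $P_k$ with $k<d$ are the same for $Y$ and $Y'$. Hence $q'-q=-\frac1d\tr(P'_d-P_d)$.

We first reduce from vector fields to functions. Let $\hat x:\nd\to\Phi(\OO_X)$ and $\epsilon:\n\to\Phi(\n)$ be the restrictions of $h^{-1}$ to $\Lambda_1$ and to $\Lambda_0\otimes\n$. By multiplicativity, $\xi$ is the product $\hat x\cdot\epsilon$ applied to the identity in $\nd\otimes\n$. By the Leibniz rule, $P$ is the sum of the transpose of $h\nabla\hat x$ and the product of $x$ with $h\nabla\epsilon$. The degree $d$ part of the second term only involves $\ev\nabla^d\epsilon$, which is the same for $Y$ and $Y'$ by Lemma \ref{lem:trunc}. So it suffices to prove
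\begin{equation}\label{eq:goal}
 h'_d\nabla\hat x'-h_d\nabla\hat x=\pm\,\kappa\circ\nu .
\end{equation}

Write $\Psi=\Psi_n$. An $n$-truncated module with $M=\Fil^1M$ has a free resolution by $\OO_{X^{(d)}}$-modules, so on such modules $\Psi$ is the same functor for $Y$ and $Y'$. The morphism $\nabla:\OO_X\to\nd$ factors as $\OO_X\to\m[1]\to\mbar[1]\to\nd$. Hence for $1\le k\le n$ the morphism $\ev\circ\nabla^k$ on $\Phi(\OO_X)$ factors through a filtered morphism
\[
 c_k:\Psi(\mbar[1])\to(\nd)^{\otimes k}
\]
which is common to $Y$ and $Y'$. Put
\[
 \bar h=\sum_{k=1}^d\frac1{k!}\pi_k\circ c_k,\qquad \vartheta=\frac1{d!}(\pi_d\otimes1)\circ c_n .
\]
If $\bar x,\bar x':\nd\to\Psi(\mbar[1])$ are the images of $\hat x,\hat x'$, the left side of \eqref{eq:goal} is $\vartheta\circ(\bar x'-\bar x)$.

The modules $\OO_Y/I^{n+1}$ and $S^nE$ (in weight $n$) are free. The first fact shows that $\Psi(\m[1])$ is the cone of the unit $\OO_X\to\Phi(\OO_X)$, so $\bar h$ maps it isomorphically onto $\Lambda_{\ge1}$. The second gives a triangle
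\[
 \Psi(\m[1])\to\Psi(\mbar[1])\xrightarrow{\ \partial\ }S^nE[2].
\]
Consequently $(\bar h,\partial):\Psi(\mbar[1])\to\Lambda_{\ge1}\oplus S^nE[2]$ is an isomorphism. For $Y'$ the boundary map is $\partial'=\partial\pm\nu\circ c_1$, by the definition of $\nu$. Both $\bar h\bar x$ and $\bar h\bar x'$ are the inclusion of $\Lambda_1$, while $\partial\bar x=\partial'\bar x'=0$. Thus
\[
 \bar h(\bar x'-\bar x)=0,\qquad \partial(\bar x'-\bar x)=\pm\nu .
\]
By \eqref{eq:gr}, $\gr^n\Psi(\m[1])=\wedge^nE[n]=0$. So $\partial$ restricts to an isomorphism on $\Fil^n\Psi(\mbar[1])=\gr^n\Psi(\mbar[1])$. The morphism $\bar h$ vanishes there, since its target has weights less than $n$. It follows that
\[
 \vartheta\circ(\bar x'-\bar x)=\pm\,\gr^n(\vartheta)\circ\gr^n(\partial)^{-1}\circ\nu .
\]

Finally, compute \eqref{eq:gr} with the Koszul resolution of $\OO_X$ over $\Sym E$. Then $\gr^n\Psi(\mbar)$ is the complex \eqref{eq:kappa} with its last term removed, and $\gr^n(\partial)$ is its quasi-isomorphism onto that last term. The map to $\gr^n\Psi(E)=\det E\otimes E[d]$, with $E$ in weight $1$, is the projection onto the first term. On this object $h_d$ is the identity up to sign, by the proof of Proposition \ref{prop:HKR}. So $\gr^n(\vartheta)\circ\gr^n(\partial)^{-1}=\pm\kappa$, which proves \eqref{eq:goal}.
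\end{proof}

\subsection{An example}
We now show that the variation can be nonzero. The construction uses Godeaux--Serre varieties \cite{Serre} and an $\alpha_p$-torsor. Infinitesimal group schemes were used in \cite{ABM} to produce counterexamples to the HKR theorem itself.

\begin{theorem}\label{thm:example}
Let $\kk$ be an algebraically closed field of characteristic $p\ge3$. There are a smooth projective variety $X$ over $\kk$ and a smooth affine morphism $Y\to X$ of relative dimension $p-1$ with a section, such that:
\begin{enumerate}
\item $X^{(p-1)}$ is isomorphic over $X$ to the neighborhood of order $p-1$ of the zero section of $N$;
\item for the retraction $\sigma$ given by $Y\to X$, the class $q$ has $q_{p-1}\ne0$, whereas $q=1$ for the zero section of $N$.
\end{enumerate}
In particular $X$ is tame, $T=0$ and $R=0$, and the order $r+1$ in Theorem \ref{thm:order} is optimal.
\end{theorem}

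\begin{proof}
We first check that $q=1$ for the zero section of a vector bundle. There the Koszul resolution $\Sym E\otimes\Lambda$ is global, and $\nabla$ is represented on it by the universal derivation $\Lambda\to\nd\otimes\Lambda$. So $h$ is the identity of $\Lambda\otimes V$. The trace is the projection onto $\Lambda_d$, hence $q=1$.

Let $G=\ZZ/p$ permute the variables $y_0,\dots,y_{p-1}$ cyclically, and let $H\subset\mathbb A^p$ be the hyperplane $\sum y_a=0$. Let $E_0$ be the space of linear forms on $H$. It has dimension $d=p-1$, and $\det E_0$ is the trivial representation. The group scheme $\alpha_p=\operatorname{Spec}\kk[t]/(t^p)$ acts on $H$ by
\[
 y_a\longmapsto y_a+t\,y_a^p .
\]
This action commutes with $G$, fixes the origin, and is trivial on its neighborhood of order $p-1$. Let $\varphi:E_0\to S^pE_0$ be the $\kk[G]$-linear map $y_a\mapsto y_a^p$.

By \cite{Serre}, there is a smooth projective complete intersection $\widetilde X_0$ of dimension $p-1$ with a free action of $G$. Let $X_0$ be the quotient. Since $H^m(\widetilde X_0,\OO)=0$ for $0<m<p-1$, we have $H^{p-2}(G,\kk)\simeq H^{p-2}(X_0,\OO)$. Let $X_1$ be a supersingular elliptic curve. A nonzero class $\eta\in H^1(X_1,\OO)$ is killed by Frobenius, so it comes from an $\alpha_p$-torsor $\widetilde X_1\to X_1$. Put
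\[
 X=X_0\times X_1,\qquad Y=(\widetilde X_0\times\widetilde X_1\times H)/(G\times\alpha_p).
\]
By flat descent $Y\to X$ is smooth and affine. The origin of $H$ gives a section, whose conormal bundle $E$ is associated with $E_0$, and (1) holds.

On $\bigoplus_{a=1}^pS^aE_0$ the group $\alpha_p$ acts by $1+t\varphi$, where $\varphi$ is extended by zero. This is the restriction of an action of $\mathbb G_a$. Hence $I/I^{p+1}$ is obtained from the corresponding module for the zero section by twisting with the class $\eta\cdot\varphi$. In other words, $\nu=\pm\,\eta\cdot\varphi$. By Theorem \ref{thm:variation},
\[
 q_{p-1}=\pm\tr(\kappa_0\circ\varphi)\times\eta\ \in\ H^{p-2}(X_0,\OO)\otimes H^1(X_1,\OO)\subset H^{p-1}(X,\OO),
\]
where $\kappa_0\in\Ext^{p-2}_G(S^pE_0,E_0)$ is the class of \eqref{eq:kappa} for $E_0$. This is nonzero by Lemma \ref{lem:group} below.
\end{proof}

\begin{lemma}\label{lem:group}
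The class $\tr(\kappa_0\circ\varphi)\in H^{p-2}(G,\kk)$ is nonzero.
\end{lemma}

\begin{proof}
We work in the stable category of $\kk[G]$-modules, which computes $\Ext_G$ in positive degrees. Let $\varrho$ be the regular representation, so that $E_0=\varrho/\kk$. For $1\le a\le p-1$ the group $G$ permutes the monomials of degree $a$ freely, so $S^a\varrho$ is free. Free modules are injective, so $S^aE_0=S^a\varrho/S^{a-1}\varrho$ is free for $2\le a\le p-1$. Thus all the middle terms of \eqref{eq:kappa} are free, and $\kappa_0$ is a stable isomorphism.

The map $\varphi$ is stably nonzero, because it is nonzero on the Tate cohomology group $\widehat H^{-1}$. Indeed, $y_0\in E_0$ has norm zero. Evaluation at the fixed point $(1,\dots,1)\in H$ is an invariant linear form on $S^pE_0$ with value $1$ on $\varphi(y_0)=y_0^p$. So $\varphi(y_0)$ is nonzero in the coinvariants.

Hence $\kappa_0\circ\varphi\ne0$ in $\Ext^{p-2}_G(E_0,E_0)$. Since $E_0$ is stably isomorphic to $\kk[1]$, we have $\kappa_0\circ\varphi=\zeta\cdot\mathrm{id}$ for some nonzero $\zeta\in H^{p-2}(G,\kk)$. Its trace is $(p-1)\zeta\neq0$.
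\end{proof}

\section{Geometric meaning of the classes $T$, $R$ and $A$}\label{sec:meaning}

Each of the three invariants comes from an obstruction class. The class $\tau$ obstructs a global lift $\cE\to I/I^3$ of the identity of $E$. The class $\nabla^W\Pi$ obstructs the extension of $\Pi$ to $W^{(1)}$. The class $\gamma$ vanishes if $\cN$ extends to a vector bundle $\widetilde\cN$ on $X^{(2)}$. Indeed, the map $Li^*\widetilde\cN\to Li^*\cN$ is then the identity on $\mathcal H^0$, and on $\mathcal H^{-1}$ it is the zero map $(I^3/I^4)\otimes N\to(I^2/I^3)\otimes N$. We use these facts to recover the earlier formulas.

\subsection{Tame cycles}
Let $Z=X$ and $\cN=\sigma^*N$, and assume that the cycle is tame and $(d+1)!$ is invertible. Then $R=0$, $\Pi=1$ and $A=0$, so \eqref{eq:tame} gives
\[
 q=\det\Big(\frac{-\bT}{1-e^{\bT}}\Big).
\]
Here $\tau$ is the class of the extension $0\to S^2E\to I/I^3\to E\to0$, regarded as an extension of $\OO_X$-modules through $\sigma$. Up to sign, this is the class represented by Yu's tensor $R_2^\bot$. We thus recover \eqref{eq:Yu}, with $-\bT$ in the role of $R_2^\bot$.

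\subsection{Zero loci}
Let $X$ be the zero locus of a regular section of a vector bundle on $Y$, and let $\cN$ be the restriction of that bundle. Then $T=0$ and $R=0$. If $(r+1)!$ is invertible, the solution of \eqref{eq:Jacobi} is $K=\Pi+A$, $J=1+A$. Hence
\[
 q=\det(1+A)^{-1}.
\]
A Dolbeault form of this determinant is the denominator in the Bott-type residue formula of \cite{FengMa}.

\subsection{Fixed loci}
Let $M$ be a complex manifold or a smooth variety, and let $\phi$ be an endomorphism of $M$. Suppose that its fixed locus $W$ is smooth of dimension $r$, that $\phi_*-1$ is invertible on the normal bundle of $W$, and that $(r+1)!$ is invertible. Then $TM|_W=TW\oplus N'$, where $N'$ is the image of $\phi_*-1$. Take for $X$ the diagonal of $M\times M$ and for $Z$ the graph of $\phi$. Then $C^\vee=N'$, and we let $\Pi$ be the projector onto $TW$. Take $\cN=\pr_1^*TM$, so that $R=0$.

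The connection $\pr_2^*TM$ is $\nabla_u+a(u,-)$, where $a$ is the Atiyah class of $TM$. It satisfies $a(u,v)=-a(v,u)$, so the torsion of this second connection is $T+2a$ by Remark \ref{rem:change}. That torsion is also $-T$, because exchanging the two factors acts by $-1$ on $E$. Hence $T=-a$, and $\bT=-\mathbf a$, where $\mathbf a$ is the Atiyah class of $TM|_W$. In particular $\bT$ commutes with $\phi_*$ and $\Pi$.

The differential of $\phi$ is a parallel map from $f^*\pr_1^*TM$ to $f^*\pr_2^*TM$. This means that $\nabla^W_w\phi_*=T(w,-)\circ\phi_*$. Differentiating $(\phi_*-1)\Pi=0$ and evaluating on $x$, we get $(\phi_*-1)Aw=T(x,w)$. So $A=(\phi_*-1)^{-1}\bT$ on $N'$, and \eqref{eq:tame} becomes
\[
 q={\det}_{TW}\Big(\frac{\mathbf a}{1-e^{-\mathbf a}}\Big)\cdot\frac{\det_{N'}(1-\phi_*)}{\det_{N'}(1-\phi_*e^{-\mathbf a})}.
\]
This is the local factor of the holomorphic Lefschetz formula \cite{TT}, normalized to have constant term $1$. For $\phi=\mathrm{id}$ it is the Todd class of $M$.

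\begin{remark}\label{rem:range}
The invertibility of $r!$ cannot be dropped. Let $p\le r$ be a prime, and consider the diagonal of $M=\mathbb P^p\times\mathbb A^{r-p}$ over $\mathbb Q$. Up to sign, $q_{p-1}$ restricts on $\mathbb P^p$ to the integral generator of $H^{p-1}(\mathbb P^p,\Omega^{p-1})$ times the coefficient of $t^{p-1}$ in $(t/(1-e^{-t}))^{p+1}$. By the von Staudt--Clausen theorem, this coefficient has $p$-adic valuation $-1$. So $q$ does not come from a class over $\ZZ_{(p)}$.
\end{remark}

\end{document}
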